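# The stationary set splitting game under forcing axioms and dense ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer both questions posed by Larson and Shelah about the determinacy of the stationary set splitting game. The Proper Forcing Axiom implies that the game is undetermined. The ℵ₁-density of the nonstationary ideal rules out a winning strategy for *split*, but does not decide whether the game is determined. We also show that, over a model of PFA⁺⁺, either player can be given a winning strategy without adding any ω₁-sequence of ordinals.

## 1. Introduction

The game $\mathcal{SG}$ has $\omega_1$ rounds. In round $\delta$, *unsplit* accepts or rejects $\delta$. If she accepts, *split* puts $\delta$ into one of two sets $A,B$. Unsplit wins if exactly one of $A,B$ is stationary.

**Previous results.** Larson and Shelah [LS] proved the following.

* A winning strategy can be forced for either player. A winning strategy for split is consistent with Martin's Axiom (MA). Their strategy for unsplit comes from a strengthening of $\Diamond$, so it requires CH.
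* Martin's Maximum and PFA$^{+2}$ each imply that $\mathcal{SG}$ is undetermined.

They asked whether PFA implies that $\mathcal{SG}$ is undetermined (Question 2.2). They also asked whether the ℵ₁-density of the nonstationary ideal NS on $\omega_1$ decides its determinacy (Question 2.3).

The related guessing principle $(+)$ was studied further in [IL]. The consistency of "NS is ℵ₁-dense" is due to Woodin [W], and Lietz [Li] later forced it over ZFC models with large cardinals. I know of no previous answer to either question.

**New results.**

**Theorem A.** PFA implies that $\mathcal{SG}$ is undetermined.

PFA⁺⁺ is the version of PFA in which the filter must also interpret ℵ₁ given names for stationary subsets of $\omega_1$ as stationary sets.

**Theorem B.** Assume PFA⁺⁺. For each player there is a σ-closed forcing that adds no $\omega_1$-sequences of ordinals and gives that player a winning strategy.

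Consequently, relative to a supercompact cardinal, all three outcomes are consistent with the conjunction of MA, $2^{\aleph_0}=\aleph_2$, Bounded Martin's Maximum (BMM) and Woodin's axiom $(*)$.

**Theorem C.**

1. If the restriction of NS to some stationary set is ℵ₁-dense, then split has no winning strategy.
2. Assume there is a proper class of Woodin cardinals. Then $L(\mathbb R)$ has two forcing extensions satisfying ZFC + "NS is ℵ₁-dense". In one, unsplit has a winning strategy. In the other, $\mathcal{SG}$ is undetermined.

Thus the answer to Question 2.2 is yes, and the answer to Question 2.3 is no.

**Conventions.** Let $\mathbb T=2^{<\omega_1}$, ordered by extension. We identify subsets of $\omega_1$ with their characteristic functions. The expressions "a.e.", $\subseteq^*$ and $=^*$ are understood modulo NS. A set $x$ *splits* $S$ if $S\cap x$ and $S\setminus x$ are both stationary. For $\Sigma\subseteq\mathbb T$ and $x\in2^{\omega_1}$, put
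$$\Sigma[x]=\{\delta<\omega_1:x|\delta\in\Sigma\}.$$

We represent strategies for either player by sets $\Sigma\subseteq \mathbb T$.

* For unsplit, $x$ lists split's answers, which are ignored in rejected rounds. She accepts $\delta$ iff $x|\delta\in\Sigma$. The two *halves* $A,B$ of the run are $\Sigma[x]\cap x$ and $\Sigma[x]\setminus x$.
* For split, $x$ is the set of accepted ordinals. The halves are $x\cap\Sigma[x]$ and $x\setminus\Sigma[x]$.

In both cases, the winner depends only on $x$ and $\Sigma[x]$ modulo NS.

## 2. Strategies for split give predictors

**Lemma 2.1.** Suppose split has a winning strategy. For each $S\subseteq\omega_1$ there is $F_S:\mathbb T\to2$ such that, whenever $x$ does not split $S$,
$$F_S(x|\delta)=x(\delta)\quad\text{for a.e. }\delta\in S.$$

*Proof.* Let $\tau$ be the characteristic function of a winning strategy. Given $x$, define $E$ recursively by
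$$\delta\in E\iff\delta\in S\text{ and }\tau(E|\delta)\ne x(\delta).$$
Since $E|\delta$ depends only on $S$ and $x|\delta$, we may put $F_S(x|\delta)=\tau(E|\delta)$.

If unsplit plays $E$, the halves are $E\setminus x$ and $E\cap x$. If $x$ does not split $S$, they are not both stationary. Since $\tau$ wins, $E$ is then nonstationary. ∎

**Proof of Theorem C(1).** Let $S_\xi$ $(\xi<\omega_1)$ be stationary subsets of $S$ such that every stationary subset of $S$ includes one of them modulo NS. Suppose split has a winning strategy, and write $F_\eta=F_{S_\eta}$. Define $x$ recursively by putting $x(\delta)=1$ iff there is $\xi<\delta$ such that

* $\delta\in S_\xi$, and
* $F_\eta(x|\delta)=0$ for every $\eta<\delta$ with $\delta\in S_\eta$ and $S_\eta\subseteq^*S_\xi$.

Suppose $x$ is nonstationary. By Lemma 2.1 and a diagonal intersection, for a.e. $\delta$ we have $F_\eta(x|\delta)=0$ whenever $\eta<\delta$ and $\delta\in S_\eta$. Hence $S_0\subseteq^*x$, a contradiction.

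So $x$ is stationary. By Fodor's lemma, a single $\xi$ is a witness on a stationary set $S'\subseteq x\cap S_\xi$. Choose $S_\eta\subseteq^*S'$. Then $x$ does not split $S_\eta$, yet for a.e. $\delta\in S_\eta$ we have $x(\delta)=1$ and $F_\eta(x|\delta)=0$. This contradicts Lemma 2.1. ∎

## 3. The Proper Forcing Axiom

**Lemma 3.1 (PFA).** For every $W\subseteq\mathbb T$, at least one of the following holds.

(a) There is a nonstationary $x$ such that $W[x]$ is nonstationary.

(b) Some $y$ splits $W[y]$, and there is a $z$ containing a club such that $W[z]$ is stationary.

*Proof.* Fix a large regular $\theta$ and a wellordering $\lhd$ of $H(\theta)$. In this proof, a *model* is a countable $M\prec(H(\theta),\in,\lhd)$, and $\delta_M=M\cap\omega_1$.

Call $s\in2^{\delta_M}$ *$M$-generic* if it has an initial segment in $D\cap M$ for every dense open $D\subseteq\mathbb T$ in $M$. A node $t\in\mathbb T\cap M$ *traps* $M$ if every $M$-generic extension of $t$ is in $W$. Call $M$ *trapped* if some node traps it. From the definitions:

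(†) Every $t\in\mathbb T\cap M$ has an $M$-generic extension $s$ such that $M$ is trapped or $s\notin W$.

Let $\mathbb Q$ consist of the pairs $q=(\langle M_\alpha:\alpha\le\gamma\rangle,s_q)$, with $\gamma<\omega_1$, such that:

* the $M_\alpha$ form a continuous chain of models, and $\langle M_\beta:\beta\le\alpha\rangle\in M_{\alpha+1}$ for $\alpha<\gamma$;
* $s_q\in\mathbb T$ has length greater than $\delta_{M_\gamma}$;
* for each $\alpha\le\gamma$, we have $s_q(\delta_{M_\alpha})=0$, and either $M_\alpha$ is trapped or $s_q|\delta_{M_\alpha}\notin W$.

Order $\mathbb Q$ by end-extension in both coordinates. By (†), any model containing $q$ can be appended to its chain. So, for each $a\in H(\theta)$, the conditions whose last model contains $a$ are dense.

*$\mathbb Q$ is proper.* Let $N$ be a countable elementary submodel of a sufficiently large $H(\chi)$, containing the parameters and a condition $q_0$. Put $M=N\cap H(\theta)$, and choose $s\supseteq s_{q_0}$ by (†). List the dense open subsets of $\mathbb Q$ in $N$ as $D_n$ $(n<\omega)$.

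Suppose $q_n\in N$ and $s_{q_n}\subseteq s$. The second coordinate of a condition can be extended freely. Hence $\{s_r:r\le q_n,\ r\in D_n\}$ is dense and open among the extensions of $s_{q_n}$. This set belongs to $M$, so there is $q_{n+1}\le q_n$ in $D_n\cap N$ with $s_{q_{n+1}}\subseteq s$.

The models occurring in the $q_n$ have union $M$. Append $M$ to the union of their chains, and use $s^\frown0$ as the second coordinate. This gives a lower bound of the $q_n$, proving properness.

By PFA, we get a chain $\langle M_\alpha:\alpha<\omega_1\rangle$ and $x\in2^{\omega_1}$ satisfying the above requirements at every $\alpha$. Write $\delta_\alpha=\delta_{M_\alpha}$. If $M_\alpha$ is trapped for only nonstationarily many $\alpha$, then $x$ witnesses (a).

Otherwise, pressing down gives a node $t$ and a stationary set $S$ such that $\delta_\alpha=\alpha$ and $t$ traps $M_\alpha$ for all $\alpha\in S$. We claim:

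> For each $v\in2^{\omega_1}\cap M_0$ there is $y_v=^*v$ with $S\subseteq^*W[y_v]$.

Choose $\alpha_0$ with $t\in M_{\alpha_0}$. Let $s_{\alpha_0}$ be the $\lhd$-least $M_{\alpha_0}$-generic extension of $t$. Let $s_{\alpha+1}$ be the $\lhd$-least $M_{\alpha+1}$-generic extension of $s_\alpha{}^\frown v(\delta_\alpha)$, and take unions at limits.

The recursion continues because $s_\alpha$ is definable from $t,v,\alpha_0$ and $\langle M_\beta:\beta\le\alpha\rangle$, so it belongs to $M_{\alpha+1}$. By continuity, $s_\alpha$ is also $M_\alpha$-generic at limits. Thus $y_v=\bigcup_\alpha s_\alpha$ proves the claim.

The model $M_0$ contains an injective sequence $\langle r_\delta:\delta<\omega_1\rangle$ of elements of $2^\omega$. One of the functions $v_n(\delta)=r_\delta(n)$ splits $S$, since otherwise $r_\delta$ would be constant a.e. on $S$. For this $n$, the sets $y=y_{v_n}$ and $z=y_{\mathbf1}$ witness (b). ∎

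**Proof of Theorem A.** If $W$ is a strategy for unsplit, either alternative of Lemma 3.1 gives a run that she loses.

If split has a winning strategy, let $W=F_{\omega_1}^{-1}(0)$. By Lemma 2.1, $W[x]$ contains a club whenever $x$ is nonstationary, and $W[z]$ is nonstationary whenever $z$ contains a club. Both alternatives fail, a contradiction. ∎

## 4. Adding a strategy without adding plays

For $T\subseteq\mathbb T$ closed under initial segments, let $\overline T$ be the set of nodes of $\mathbb T$ all of whose proper initial segments lie in $T$. A *branch* of $T$ is an $x\in2^{\omega_1}$ all of whose proper initial segments lie in $T$.

A *partial strategy* is a pair $u=(T,\Sigma)$ with $T$ as above, $|T|\le\aleph_1$ and $\Sigma\subseteq\overline T$. Say that $(T',\Sigma')$ *extends* $(T,\Sigma)$ if $T\subseteq T'$ and $\Sigma'\cap\overline T=\Sigma$. In that case $\Sigma'[x]=\Sigma[x]$ for every branch $x$ of $T$.

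Let $\vec u=\langle(T_\alpha,\Sigma_\alpha):\alpha<\lambda\rangle$ be an increasing sequence of partial strategies, with $\lambda$ a limit ordinal at most $\omega_1$. Its coordinatewise union $(T,\Sigma)$ extends each term. For any $\Gamma\subseteq\mathbb T$, so does
$$\operatorname{Lim}(\vec u,\Gamma)=\Big(T,\ \Sigma\cup\big((\Gamma\cap\overline T)\setminus\textstyle\bigcup_{\alpha<\lambda}\overline{T_\alpha}\big)\Big).$$
If $\lambda$ is countable, every branch of $T$ is a branch of some $T_\alpha$.

**Lemma 4.1.** Suppose $\vec u=\langle u_\alpha:\alpha<\omega_1\rangle$ is increasing, has union $(T,\Sigma)$, and satisfies
$$u_\delta=\operatorname{Lim}(\vec u|\delta,\Gamma\cap2^\delta)\quad\text{for every limit }\delta<\omega_1.\tag{1}$$
Then every branch $x$ of $T$ either is a branch of some $T_\alpha$ or satisfies $\Sigma[x]=^*\Gamma[x]$.

*Proof.* Suppose $x$ is a branch of no $T_\alpha$. For a.e. $\delta$, all proper initial segments of $x|\delta$ lie in $\bigcup_{\alpha<\delta}T_\alpha$, while each $T_\alpha$ with $\alpha<\delta$ omits one of them. For such limit $\delta$,
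$$x|\delta\in\Sigma\iff x|\delta\in\Sigma_\delta\iff x|\delta\in\Gamma.\qquad∎$$

We use three known facts.

**(F1)** For each player, there is a proper forcing that adds no countable sequences of ordinals and produces a winning strategy $\Gamma$ with $\Gamma\cap2^\delta\in V$ for all $\delta<\omega_1$.

To see this, first obtain CH and $2^{\aleph_1}=\aleph_2$ by σ-closed forcing, and then apply [LS, Theorems 1.5, 1.6, 1.8, 1.9]. In the strategies defined there, $\Gamma\cap2^\delta$ is computed from a countable initial segment of the guessing sequence. That segment belongs to $V$.

**(F2)** Cohen forcing followed by σ-closed forcing adds no new subset of $\omega_1$ all of whose proper initial segments lie in the ground model (Mitchell; see [H]).

**(F3)** If a tree has no uncountable chain, a ccc forcing adds a map from it to $\omega$ that is injective on chains [BMR].

The use of (F2) and (F3) to control branches below follows Baumgartner [B].

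**Proof of Theorem B.** Fix a player. Let $\mathbb U$ consist of the partial strategies $(T,\Sigma)$ such that $\Sigma$ wins for that player against every branch of $T$. Order $\mathbb U$ by extension. It is σ-closed, and it is closed under $\operatorname{Lim}$ for countable sequences. For each $s\in\mathbb T$, the conditions with $s\in T$ are dense, because adding the initial segments of $s$ creates no branch.

It suffices to show that any ℵ₁ dense open sets $D_\alpha\subseteq\mathbb U$ have dense intersection. Then no $\omega_1$-sequences are added, and every $x\in2^{\omega_1}$ is a branch of the tree of some condition in the generic filter. The union of the generic sets $\Sigma$ is therefore a winning strategy.

Fix $u_0\in\mathbb U$. Pass to an extension $V_1$ with a strategy $\Gamma$ as in (F1). There, build an increasing sequence $\langle u_\alpha:\alpha<\omega_1\rangle$ in $\mathbb U^V$ satisfying (1), with $u_{\alpha+1}\in D_\alpha$. At each limit $\delta$, both $\vec u|\delta$ and $\Gamma\cap2^\delta$ belong to $V$, so $u_\delta\in\mathbb U^V$. Let $T=\bigcup_\alpha T_\alpha$.

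Next add a Cohen real, and collapse $2^{\aleph_1}$ to ℵ₁ by σ-closed forcing. By (F2), all branches of $T$ lie in $V_1$. They can now be listed without repetition as $\langle x_\xi:\xi<\nu\rangle$, with $\nu\le\omega_1$. Choose $\gamma_\xi<\omega_1$ so that the sets
$$L_\xi=\{x_\xi|\alpha:\gamma_\xi\le\alpha<\omega_1\}$$
are pairwise disjoint. The tree
$$T^-=T\setminus\{x_\xi|\alpha:\xi<\nu,\ \gamma_\xi<\alpha<\omega_1\}$$
has no uncountable chain. By (F3), add a map $h:T^-\to\omega$ that is injective on chains.

The whole forcing is proper. The part after $V_1$ preserves stationary sets, so $\Gamma$ still wins against each $x_\xi$.

Apply PFA⁺⁺ to this forcing. Meet dense sets deciding $\nu$ and all the objects $\vec u|\alpha$, $\Gamma\cap2^\alpha$, $\gamma_\xi$ and $x_\xi|\alpha$. For each node of each $T_\alpha$, also decide either its $h$-value or a $\xi$ witnessing that it is outside $T^-$. Using ground-model enumerations of the trees, this takes ℵ₁ dense sets.

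For each half of each run of $\Gamma$ against $x_\xi$, decide whether it is stationary. Require the filter to interpret the stationary halves as stationary, and to interpret clubs disjoint from the other halves as clubs.

We obtain, in $V$, objects with the same names such that:

* $\vec u$ is an increasing sequence in $\mathbb U$ that starts at $u_0$, meets every $D_\alpha$, and satisfies (1);
* the $L_\xi$ are pairwise disjoint, and $h$ is defined on $T^-$ and injective on chains;
* $\Gamma$ wins against each $x_\xi$.

We check that every branch $x$ of $T$ is some $x_\xi$. Only countably many initial segments of $x$ lie in $T^-$. So there is $\alpha_0$ such that, for each $\alpha\ge\alpha_0$, there is $\xi(\alpha)$ with $x|\alpha=x_{\xi(\alpha)}|\alpha$ and $\gamma_{\xi(\alpha)}<\alpha$. If $x$ first differed from $x_{\xi(\alpha_0)}$ at $\beta$, then $\xi(\beta+1)\neq\xi(\alpha_0)$ and $x|\beta\in L_{\xi(\alpha_0)}\cap L_{\xi(\beta+1)}$. This is impossible.

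By Lemma 4.1, the union of $\vec u$ belongs to $\mathbb U$. It extends $u_0$ and lies in every $D_\alpha$, as required.

For the last assertion of the theorem, start with a model of MM⁺⁺. It satisfies the listed axioms (for $(*)$, see [AS]), and $\mathcal{SG}$ is undetermined there. The two extensions have the same $\mathcal P(\omega_1)$, so they satisfy MA, $2^{\aleph_0}=\aleph_2$ and $(*)$.

BMM says that $H(\omega_2)$ is $\Sigma_1$-elementary in the $H(\omega_2)$ of every extension preserving stationary subsets of $\omega_1$ [Ba]. It persists because $\mathbb U$ preserves stationary sets and does not change $H(\omega_2)$. ∎

## 5. Two models in which NS is ℵ₁-dense

Assume throughout this section that there is a proper class of Woodin cardinals. Write $HC=H(\omega_1)$.

We define two variations of Woodin's $\mathbb P_{\max}$. The general framework, including conditions that record iterations of weaker conditions, comes from [W, L2]. Clause (B1) below adapts Woodin's $\Diamond^+(\omega_1^{<\omega})$. The idea of controlling branches while making NS dense appears in his ${}^{KT}\mathbb Q_{\max}$. We prove the properties of our variations directly.

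### 5.1. Structures

Let $\mathbb C=\omega_1^{<\omega}$, ordered by extension. A *base* consists of a normal precipitous ideal $J\supseteq\mathrm{NS}$ on $\omega_1$, a function $f:\omega_1\to\omega_1^\omega$, nodes $d_\delta\in2^\delta$ $(\delta<\omega_1)$, and a set $Z\in J$. Writing
$$S_r=\{\delta:r\subseteq f(\delta)\},\qquad\Delta=\{d_\delta:\delta<\omega_1\},$$
we require:

**(B1)** For every dense $D\subseteq\mathbb C$, the complement of $\bigcup_{r\in D}S_r$ is in $J$.

**(B2)** $\Delta[x]\cap S_r\notin J$ for all $x\in2^{\omega_1}$ and $r\in\mathbb C$.

**(B3)** $\Delta[x]\cap Z$ is stationary for all $x\in2^{\omega_1}$.

Clause (B3) implies CH. For a generic $U\subseteq J^+$, let $\pi_U$ be the ultrapower map, with critical point $\kappa$, and put $g_U=\pi_U(f)(\kappa)$. Then $S_r\in U$ iff $r\subseteq g_U$. By (B1), $g_U$ is $\mathbb C$-generic over the ground model.

Say that $r$ *reduces* $Y$ if $Y\cap S_{r'}\notin J$ for all $r'\supseteq r$. If $Y\cap S_r\notin J$, then some extension of $r$ reduces $Y$. Otherwise, by (B1), a generic $U$ containing $Y\cap S_r$ would contain some $S_{r'}$ with $Y\cap S_{r'}\in J$.

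Call $Y$ *$g$-positive* if $Y\cap S_{g|n}\notin J$ for every $n$.

**Lemma 5.1.** Let $N$ be a transitive ZFC model with a base. Let $D\subseteq(J^+)^N$ be dense and open, not necessarily in $N$. For $Y\in(J^+)^N$, the set
$$\{r:Y\cap S_r\in J,\text{ or }r\text{ reduces some }Y'\subseteq Y\text{ in }D\}$$
is dense in $\mathbb C^N$. If $g$ meets this set and $Y$ is $g$-positive, then $Y$ has a $g$-positive subset in $D$.

Consequently, if $N$ is countable and $g$ is $\mathbb C^N$-generic over $N$, then $g=g_U$ for some $N$-generic $U$.

*Proof.* If $Y\cap S_r\notin J$, choose $Y'\subseteq Y\cap S_r$ in $D$ and extend $r$ to reduce $Y'$. This proves density, and the second assertion follows. For the last assertion, build a generic filter $U$ of $g$-positive sets. Since each $S_{g_U|n}$ is $g$-positive, $g_U=g$. ∎

An *iteration* of $(M,J)$ is a sequence of generic ultrapowers by the images of $J$, with direct limits at limit stages. We denote an iteration and its final embedding by the same letter $j$, and its final model by $M^j$. Write $j\sqsubseteq k$ for "initial segment". A union of iterations is understood to include its direct limit.

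A *structure* is a countable transitive ZFC model $M$ with a specified base, such that all iterations of $(M,J)$ of length at most $\omega_1$ are wellfounded. Superscripts indicate which base is meant. We use the following standard facts [W, L2].

**(I1)** Iteration maps fix hereditarily countable sets. At a limit stage, the model's $HC$ is the union of the earlier models' $HC$. Countable iterates of structures are structures.

**(I2)** If $j$ is an iteration of a structure $M$ of length $\omega_1$, with models $M_\eta$, then $j(\omega_1^M)=\omega_1$ and $j(J^M)\subseteq\mathrm{NS}$. Moreover, if $x\in2^{\omega_1}\setminus M^j$, then $x|\eta\notin M_\eta$ for a.e. $\eta$.

If the last assertion failed, pressing down would give fixed $\zeta,y$ with $x|\eta=j_{\zeta\eta}(y)$ for stationarily many $\eta$. Then $x=j_{\zeta\omega_1}(y)$.

**(I3)** Iterability is $\Pi^1_2$. It is absolute to structures, by Shoenfield absoluteness for their iterates of length $\omega_1$.

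**(I4)** Suppose $N\in HC^M$, and $j\in M$ is an iteration of $N$ of length $\kappa=\omega_1^M$. On iterations $k$ of $M$, the operation $k\mapsto k(j)$ preserves $\sqsubseteq$ and increasing unions. If $U$ is $M$-generic, the filter used at stage $\kappa$ of $\pi_U(j)$ is $U\cap N^j$.

We also use an omitting observation. Suppose $\zeta\in N$ and $z\in2^\zeta\setminus N$. Let $\dot z\in N$ be a name, for some poset in $N$, for an element of $2^\zeta$. Let $O(\dot z,z)$ be the set of conditions that force $\dot z(\xi)\ne z(\xi)$ for some particular $\xi$. This set is dense and open, since otherwise $z$ would be definable in $N$. A generic filter meeting all these sets does not add $z$.

**Lemma 5.2.** Let $A\subseteq HC$ belong to $L(\mathbb R)$, and let $a\in HC$. There is a structure $P$ such that:

* $a\in HC^P$ and $A\cap HC^P\in P$;
* $(HC^P,\in,A\cap HC^P)\prec(HC,\in,A)$;
* $l(A\cap HC^P)=A\cap HC^{P^l}$ for every countable iteration $l$ of $P$.

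*Proof.* We first force a base. Let $\mu$ be a normal measure on $\kappa$, with ultrapower map $i$. Let $H\subseteq\operatorname{Col}(\omega,{<}\kappa)$ be generic, with associated surjections $H_\delta:\omega\to\delta$.

In $V[H]$, the ideal $J$ generated by the $\mu$-null sets is normal and precipitous. It consists of those $Y$ for which $\operatorname{Col}(\omega,[\kappa,i(\kappa)))$ forces $\kappa\notin\hat i(Y)$, where $\hat i$ is the lifted embedding [JMMP, F].

Let $Z$ be the set of singular $V$-cardinals below $\kappa$. For each infinite $V$-cardinal $\delta<\kappa$, fix in $V$ an enumeration, of length $\delta'=(2^\delta)^V$, of the nice $\operatorname{Col}(\omega,{<}\delta)$-names for subsets of $\delta$. Put $f(\delta)=H_\delta$, and let $d_\delta$ be the interpretation of the name with index $H_{\delta'}(0)$. The remaining values of $f$ and $d$ are arbitrary.

Clause (B1) holds because $\hat i(f)(\kappa)$ is generic over $V[H]$. Clause (B2) holds because $\hat i(f)(\kappa)$ and $\hat i(d)_\kappa$ are determined by different coordinates of the remaining collapse, and the latter can be forced to equal any given $x\in(2^\kappa)^{V[H]}$.

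For (B3), take a condition, a nice name $\dot x$, and a club in $V$. By the κ-cc, it suffices to consider such clubs, and this one contains a $\delta\in Z$ such that the condition and $\dot x|\delta$ involve only coordinates below $\delta$. Extend the condition at $\delta'$ to force $d_\delta=\dot x|\delta$.

The rest is the usual argument for iterability. Let $A^*$ be the set of reals coding the elementary diagram of $(HC,\in,A)$. We use the following results of Woodin, valid under our hypothesis [L1, S]. Every set of reals in $L(\mathbb R)$ is universally Baire. For such a set $A^*$, the structures $(HC,\in,A^*)$ of successive set-generic extensions, with $A^*$ canonically reinterpreted, form an elementary chain.

The desired conclusion is first-order over $(HC,\in,A^*)$, so it suffices to verify it in a generic extension. Let $\lambda>\kappa$ be inaccessible, and put $P=V_\lambda[H]$. Work in an extension $V^*$ of $V[H]$ in which $P$ is countable. The first two requirements hold by the quoted results.

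Every countable iteration of $P$ lifts to an iteration $l$ of $V[H]$. It is wellfounded, because an iteration of a transitive ZFC model by a normal precipitous ideal is wellfounded whenever its length belongs to that model [W, L2].

Take trees $R_0,R_1\in V$ that project in $V^*$ to $A^*$ and its complement. We have $p[R_e]\subseteq p[l(R_e)]$. The projections of $l(R_0)$ and $l(R_1)$ are disjoint, by elementarity and absoluteness of wellfoundedness. Thus $p[l(R_e)]=p[R_e]$, which gives the third requirement. ∎

### 5.2. Good iterations

Let $M$ be a transitive ZFC model with a base, and let $N\in HC^M$ be a structure. An iteration $j\in M$ of $N$, of length $\omega_1^M$, is *good in $M$* if the following hold in $M$.

**(G1)** $j(f^N)=f^M$ modulo $J^M$.

**(G2)** Every $Y\subseteq\omega_1$ in $N^j$ either belongs to $J^M$ or includes some $S_r^M$ modulo $J^M$.

**(G3)** If all proper initial segments of $x\in2^{\omega_1}$ belong to $N^j$, then $x\in N^j$.

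If $j$ is good in $M$ and $i$ is good in $N^j$, then $i$ is good in $M$. This follows directly from the definition and $j(J^N)\subseteq J^M$.

**Lemma 5.3.** Let $N,M$ be structures with $N\in HC^M$. There is an iteration $j$ of $N$ that is good in $M$. We can also arrange any one of the following.

(a) For a given $Y\in N$ reduced by $\emptyset$, the complement of $j(Y)$ belongs to $J^M$.

(b) For given $J^N$-positive sets $Y^0,Y^1$, both $j(Y^0)$ and $j(Y^1)$ are $J^M$-positive.

(c) For every $x\in(2^{\omega_1})^{N^j}$, exactly one of $j(\Delta^N)[x]\cap x$ and $j(\Delta^N)[x]\setminus x$ is $J^M$-positive.

*Proof.* Work in $M$. We construct models $N_\eta$, filters $U_\eta$ and maps $j_{\alpha\eta}$, and we choose surjections $h_\eta:\omega\to N_\eta$ along the way.

Let $\mathcal D_\eta$ consist of the dense open subsets of $(J^+)^{N_\eta}$ that belong to $N_\eta$, together with all sets $O(\dot z,d_\zeta^M)$ for $\dot z\in N_\eta$, $\zeta<\eta$ and $d_\zeta^M\notin N_\eta$.

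Suppose $\eta=\omega_1^{N_\eta}$. Then
$$e_\eta(\omega\alpha+n)=j_{\alpha\eta}(h_\alpha(n))$$
defines a surjection $\eta\to N_\eta$. Together with $e_\eta$, any surjection $g:\omega\to\eta$ canonically enumerates both $N_\eta$ and $\mathcal D_\eta$ in type $\omega$.

The *$g$-procedure* starts with a $g$-positive set $Y_0$. It lets $Y_{n+1}$ be the first $g$-positive subset of $Y_n$ in the $n$th member of $\mathcal D_\eta$. If it never gets stuck, its output is the filter generated by the $Y_n$. The starting set is chosen as follows, with positivity computed in $N_\eta$.

* For (a), use $j_{0\eta}(Y)$. If no extra property is wanted, use $\eta$.
* For (b), fix in advance incompatible $r_0,r_1$ reducing $Y^0,Y^1$ respectively. Use $j_{0\eta}(Y^i)$ if $r_i\subseteq g$, and use $\eta$ if neither holds.
* For (c), let $\xi_x$ be the least $e_\eta$-index of $x\in(2^\eta)^{N_\eta}$. By (B2), at least one of
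$$\Delta[x]\cap S_{\langle\xi_x\rangle}\cap x,\qquad(\Delta[x]\cap S_{\langle\xi_x\rangle})\setminus x$$
is positive. Let $Y^x$ be the first positive one. At most one $Y^x$ is $g$-positive, since that requires $\xi_x=g(0)$. Use it if it exists, and otherwise use $\Delta[\mathbf0]$.

Let $U_\eta$ be the output of the $f^M(\eta)$-procedure if $\eta\notin Z^M$ and that output is defined. Otherwise, choose any filter meeting every member of $\mathcal D_\eta$ and, if $d_\eta^M\notin N_\eta$, all the sets $O(\dot z,d_\eta^M)$. This defines an iteration $j$ of length $\kappa=\omega_1^M$.

For (G3), suppose $x\notin N^j$. By (I2) and (B3), there is $\eta\in Z^M$ with $x|\eta=d_\eta^M\notin N_\eta$. This node is omitted at stage $\eta$ and at every later stage. Hence $x|\eta\notin N^j$.

Now let $U$ be any $M$-generic filter, and consider stage $\kappa$ of the image of the construction under $\pi_U$. We have $\kappa\notin\pi_U(Z^M)$. The objects $N_\kappa,e_\kappa,\mathcal D_\kappa$ belong to $M$ and do not depend on $U$. Since $g_U$ is $M$-generic, Lemma 5.1 shows that the $g_U$-procedure does not get stuck. By (I4),
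$$U\cap N^j\text{ is the output of the }g_U\text{-procedure}.\tag{2}$$

All members of this output are $g_U$-positive, so $\pi_U(j(f^N))(\kappa)=g_U$. Since $U$ was arbitrary, (G1) follows.

There is a $\mathbb C$-name $\dot F\in M$ for the output of the procedure. If $Y\in N^j$ is $J^M$-positive, choose $U\ni Y$, and then $r\subseteq g_U$ forcing $Y\in\dot F$. By (2), every $M$-generic filter containing $S_r^M$ contains $Y$. This proves (G2).

By (2), $U$ always contains the starting set. This gives (a) and (b).

For (c), take $r$ reducing $Y^x$ at stage $\kappa$. Every $U\ni S_r^M$ contains $Y^x$, so the half of $j(\Delta^N)[x]$ that includes $Y^x$ is positive. If $x=\mathbf0$, the other half is empty.

Suppose $x\ne\mathbf0$ and $j(\Delta^N)[x]\in U$. The sets $j(\Delta^N)[y]$ for distinct $y$ have bounded intersections, so the starting set must have been $Y^x$. Thus the other half belongs to no generic $U$, and is in $J^M$. ∎

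### 5.3. The forcings

We define preconditions and conditions by recursion on the height of their models. A *precondition* is a tuple $p=(M,u,w,X)$ such that:

* $M$ is a structure, and $u,w,X\in M$;
* in $M$, $u=(T,\Sigma)$ is a partial strategy and $w$ is a sequence of reals of ordinal length;
* $X$ is a function whose domain is a set of conditions in $HC^M$;
* for each $q\in\operatorname{dom}X$, the value $j=X(q)$ is an iteration of $M_q$ that is good in $M$, with $u$ extending $j(u_q)$, $w\supseteq j(w_q)$ and $X\supseteq j(X_q)$.

It is a *condition* if every branch $x\in M$ of $T$ also satisfies:

**(W)** One of $\Sigma[x]\cap x$ and $\Sigma[x]\setminus x$ belongs to $J^M$, and the other includes some $S_r^M$ modulo $J^M$.

Put $p<q$ iff $q\in\operatorname{dom}X_p$. This relation is transitive by (I1). Call the resulting forcing $\mathbb P_1$. Define $\mathbb P_0$ in the same way, requiring $u=(\emptyset,\emptyset)$ throughout. By (I3), being a condition is absolute to structures. Below, $\mathbb P$ denotes either forcing.

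If $p$ is a precondition and $j$ is an iteration of $M_p$ that is good in a structure $M$, then
$$p^j=(M,j(u_p),j(w_p),j(X_p))$$
is a precondition, by transitivity of goodness. If $p$ is a condition, so is $p^j$, by (G1) and (G3). In that case, adding $(p,j)$ to the last coordinate, unless $p$ is already in its domain, gives a condition below $p$.

By Lemmas 5.2 and 5.3, every condition therefore has extensions in which any prescribed element of $HC$ is hereditarily countable. We may also append any real to $w$ and, in $\mathbb P_1$, add any node with its initial segments to $T$.

### 5.4. Lower bounds

Let $\vec p=\langle p_\alpha:\alpha<\lambda\rangle$ be strictly descending, with $\lambda$ a limit ordinal. Write $p_\alpha=(M_\alpha,u_\alpha,w_\alpha,X_\alpha)$, and put $i_{\alpha\beta}=X_\beta(p_\alpha)$ for $\alpha<\beta$. Then $i_{\beta\gamma}(i_{\alpha\beta})=i_{\alpha\gamma}$.

A *joint iteration* is a sequence $\vec k$ of iterations $k_\alpha$ of $M_\alpha$ such that
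$$k_\beta(i_{\alpha\beta})=k_\alpha\qquad(\alpha<\beta).$$
Write $N_\alpha$ for the final model of $k_\alpha$, and $|\vec k|=\bigcup_\alpha N_\alpha$. For $\alpha<\beta$, the iteration $k_\alpha$ is good in $N_\beta$. Thus the $k_\alpha$ have a common length, which is the $\omega_1$ of every $N_\alpha$. By (I4), increasing unions of joint iterations are joint iterations. We need three further operations.

**Completion.** Suppose iterations $l_\alpha$ of $M_\alpha$ satisfy $l_\alpha\sqsubseteq l_\beta(i_{\alpha\beta})$ for $\alpha<\beta$. For $\alpha<\beta<\gamma$,
$$l_\gamma(i_{\alpha\gamma})=\big(l_\gamma(i_{\beta\gamma})\big)(i_{\alpha\beta})\sqsupseteq l_\beta(i_{\alpha\beta}).$$
By (I4), $k_\alpha=\bigcup_{\beta>\alpha}l_\beta(i_{\alpha\beta})$ defines a joint iteration with $l_\alpha\sqsubseteq k_\alpha$. Completing the trivial iterations gives the *canonical* joint iteration, of length $\sup_\alpha\omega_1^{M_\alpha}$.

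**The $g$-step.** Suppose $\lambda$ is countable, $\vec k$ has countable length $\eta$, and $g\in\eta^\omega$ is generic over every $N_\alpha$.

Fix $\alpha<\beta$. By (G1) and (G2), for each $Y\subseteq\eta$ in $N_\alpha$, densely many $S_r^{N_\beta}$ are included in or disjoint from $Y$ modulo $J^{N_\beta}$. Hence all $N_\beta$-generic filters $U$ with $g_U=g$ have the same restriction to $N_\alpha$, and this restriction belongs to $N_\beta[g]$. Such filters exist by Lemma 5.1.

By (I4) and (G1), the restriction is $N_\alpha$-generic and also induces $g$. It follows that it does not depend on $\beta$. Call it $U_\alpha$, so that $U_\beta\cap N_\alpha=U_\alpha$.

Extend each $k_\alpha$ by the ultrapower by $U_\alpha$. By (I4), we can complete these extensions to a joint iteration $\vec k^g$. It satisfies
$$k_\alpha^g(f^{M_\alpha})(\eta)=g.$$
By (I1), every hereditarily countable element of one of its final models belongs to some $\operatorname{Ult}(N_\beta,U_\beta)$, and hence to $N_{\beta+1}[g]$.

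Let $\mathcal Z$ be a set of nodes of length at most $\eta$. Say that $g$ *avoids* $\mathcal Z$ if $g$ is generic over every $N_\alpha$ and no member of $\mathcal Z\setminus|\vec k|$ belongs to any $N_\alpha[g]$. Those members then remain outside $|\vec k^g|$. To ensure avoidance, it suffices to meet the dense sets in $|\vec k|$ and the relevant sets $O(\dot z,z)$.

**Union.** Suppose $\vec p,\vec k$ belong to a structure $M$, and every $k_\alpha$ is good in $M$. Applying $k_\beta$ to the requirements on $p_\beta$ shows that the last three coordinates of the conditions $p_\alpha^{k_\alpha}$ increase with $\alpha$. Their coordinatewise union is therefore a precondition, with $X(p_\alpha)=k_\alpha$.

**Lemma 5.4.** Suppose $\lambda$ is countable, $\vec k$ is a joint iteration of countable length, and $z\in\mathbb T$ has length at most that of $\vec k$. Then $\vec p$ has a lower bound $q$ with $\vec p,z\in HC^{M_q}$ such that, writing $k'_\alpha=X_q(p_\alpha)$:

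* $k_\alpha\sqsubseteq k'_\alpha$ for all $\alpha$;
* if $z\notin|\vec k|$, then $z\notin|\vec k'|$;
* $u_q=\operatorname{Lim}(\langle k'_\alpha(u_\alpha):\alpha<\lambda\rangle,\{z\})$.

In particular, $\mathbb P$ is σ-closed.

*Proof.* Choose a structure $M$ with all the data in $HC^M$. In $M$, extend $\vec k$ by $\omega_1$ successive $g$-steps, taking unions at limits. When the current length is $\eta$, choose $g$ as follows.

* If $\eta\notin Z^M$ and $f^M(\eta)$ avoids $\{z\}\cup\{d_\zeta^M:\zeta<\eta\}$, use $f^M(\eta)$.
* Otherwise, use any $g$ avoiding $\{z\}\cup\{d_\zeta^M:\zeta\le\eta\}$.

The lengths that occur form a club in $\kappa=\omega_1^M$. Let $\vec k'$ be the result, with final models $N'_\alpha$. The first two requirements hold by construction. We check that each $k'_\alpha$ is good in $M$.

Let $U$ be $M$-generic. Stage $\kappa$ of the image construction under $\pi_U$ starts from $\vec k'$, and $\kappa\notin\pi_U(Z^M)$. All dense sets needed for avoidance belong to $M$, so that stage uses $g_U$. This gives (G1).

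Clause (G2) follows from the goodness of $k'_\alpha$ in $N'_{\alpha+1}$, clause (G1) for $k'_{\alpha+1}$, and (I2).

For (G3), suppose $x\in M\setminus N'_\alpha$ has all its proper initial segments in $N'_\alpha$. Since $k'_\alpha$ is good in every later $N'_\beta$, we have $x\notin|\vec k'|$. By (I2) and (B3), there is a stage of length $\eta\in Z^M$ at which $x|\eta=d_\eta^M$ belongs to none of the current models. It is omitted from then on, a contradiction.

Form the union precondition, and replace its partial strategy by the stated $\operatorname{Lim}$. Every branch of its tree in $M$ is a branch of one of the countably many earlier trees, so (W) holds. ∎

**Lemma 5.5.** Let $p\in\mathbb P$, and let $\dot B\in L(\mathbb R)$ be a $\mathbb P$-name for a subset of $HC$. There are a precondition $p^*=(P,u,w,X)$ with $p\in\operatorname{dom}X$, and a set $B\subseteq HC^P$ in $P$, such that:

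(i) If $l$ is a countable iteration of $P$ and $a\in HC^{P^l}$, then some member of $\operatorname{dom}l(X)$ decides "$a\in\dot B$" in agreement with the truth value of $a\in l(B)$.

(ii) If $\mathbb P=\mathbb P_1$, then in $P$ we have $u=(\mathbb T,\Sigma)$, and every $x\in2^{\omega_1}$ satisfies either (W) or $\Sigma[x]=^*\Delta^P[x]$.

*Proof.* Let $A$ code the forcing relations for "$a\in\dot B$" and "$a\notin\dot B$". Take $P$ from Lemma 5.2, with $p\in HC^P$. Work in $P$, and use CH to enumerate $HC$ as $\langle a_\alpha:\alpha<\omega_1\rangle$.

We build a descending sequence starting with $p_0=p$. Choose $p_{\alpha+1}<p_\alpha$ deciding "$a_\alpha\in\dot B$". For $\mathbb P_1$, also put $a_\alpha$ into its tree if $a_\alpha\in\mathbb T$.

At a limit $\delta$, let $\vec k^\delta$ be the canonical joint iteration of $\vec p|\delta$. Its length is at least $\delta$, and equals $\delta$ for a.e. $\delta$. Put $g=f^P(\delta)$ if the length is $\delta$, $\delta\notin Z^P$, and $f^P(\delta)$ is generic over the final models. Otherwise, choose $g$ avoiding $\{d_\delta^P\}$. Obtain $p_\delta$ by applying Lemma 5.4 to $(\vec k^\delta)^g$ and $z=d_\delta^P$.

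All these choices are available in $P$, by elementarity with respect to $A$.

Let $\vec k$ be the canonical joint iteration of the whole sequence. We check that each $k_\alpha$ is good in $P$. For $P$-generic $U$, stage $\omega_1^P$ of the image construction under $\pi_U$ applies the $g_U$-step to $\vec k$. This gives (G1), and (G2) follows as in Lemma 5.4.

A counterexample $x$ to (G3) for $k_\alpha$ would again lie outside $|\vec k|$. By (I2), a diagonal intersection and (B3), there is a limit $\delta>\alpha$ in $Z^P$ with
$$x|\delta=d_\delta^P\notin|\vec k^\delta|.$$
By the choice of $p_\delta$, this node belongs to $HC^{M_\delta}$ but not to the final model of $i_{\alpha\delta}$. Applying $k_\delta$, it does not belong to the final model of $k_\alpha$, a contradiction.

Let $p^*$ be the union precondition, and put
$$B=\{a_\alpha:p_{\alpha+1}\Vdash a_\alpha\in\dot B\}.$$
Clause (i) follows from the elementarity of $l$ and the last clause of Lemma 5.2.

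For (ii), apply $k_\delta$ to the last requirement of Lemma 5.4 for $p_\delta$. This shows that $\langle k_\alpha(u_\alpha):\alpha<\omega_1\rangle$ satisfies (1), with $\Gamma=\Delta^P$. The union of its trees is $\mathbb T$, and every $p_\alpha^{k_\alpha}$ is a condition. Lemma 4.1, applied in $P$, now gives (ii). ∎

### 5.5. Proof of Theorem C(2)

Let $G\subseteq\mathbb P$ be $L(\mathbb R)$-generic. By σ-closure and DC in $L(\mathbb R)$, no reals are added. For $q\in G$, put
$$j_q=\bigcup\{X_{q'}(q):q'\in G,\ q'<q\}.$$
By (I4) and genericity, this is an iteration of length $\omega_1$. Let $N_q$ be its final model. If $q'<q$ are in $G$, then $j_q=j_{q'}(X_{q'}(q))$, so $j_q$ is good in $N_{q'}$.

The sequences $j_q(w_q)$ cohere, and their union lists all reals. Hence $L(\mathbb R)[G]$ satisfies ZFC.

**Capturing sets.** Given $p$ and $\dot B$, take $p^*,B$ from Lemma 5.5. Let $j$ be an iteration of $P$ that is good in some structure $M$, and put $q=(p^*)^j$.

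For $\mathbb P_0$, this is always a condition below $p$. For $\mathbb P_1$, it is a condition below $p$ provided $j$ satisfies Lemma 5.3(c). Indeed, every branch of its tree in $M$ belongs to $P^j$ by (G3). In the first alternative of Lemma 5.5(ii), clause (W) transfers to $M$ by (G1) and (I2). In the second, it follows from (c) and (G2).

Suppose this condition $q$ belongs to $G$, and put $j^*=j_q(j)$. We claim that
$$\dot B^G\cap HC^{P^{j^*}}=j^*(B).\tag{3}$$
Any $a\in HC^{P^{j^*}}$ belongs to $HC^{P^l}$, where $l=X_{q'}(q)(j)$ for some $q'<q$ in $G$. Moreover,
$$l(X)=X_{q'}(q)(X_q)\subseteq X_{q'},$$
so $\operatorname{dom}l(X)\subseteq G$. Now Lemma 5.5(i) and (I1) give (3).

By density, every $x\subseteq\omega_1$ in the extension therefore belongs to some $N_q$. For $\mathbb P_1$, we can choose $q$ so that $x$ is also a branch of $j_q(T_q)=\mathbb T\cap P^{j^*}$.

**NS is ℵ₁-dense.** Fix $q_0\in G$, and write $S_r=S_r^{N_{q_0}}$. For $q<q_0$ in $G$, this set equals $S_r^{N_q}$ modulo $J^{N_q}$, and $J^{N_q}\subseteq\mathrm{NS}$.

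Every club belongs to some such $N_q$, where its complement lies in $J^{N_q}$. Since $S_r\notin J^{N_q}$, the club meets $S_r$. Thus every $S_r$ is stationary.

If $Y$ is stationary, choose $q'<q<q_0$ in $G$ with $Y\in N_q$. Clause (G2) in $N_{q'}$ gives $S_r\subseteq^*Y$ for some $r$. Hence the ℵ₁ sets $S_r$ are dense.

**Unsplit wins in the $\mathbb P_1$-extension.** Let $\Sigma=\bigcup_{q\in G}j_q(\Sigma_q)$. Given $x$, choose $q<q_0$ in $G$ such that $x\in N_q$ is a branch of $j_q(T_q)$. The partial strategies $j_{q'}(u_{q'})$ for $q'\in G$ form a directed system, so $\Sigma[x]=j_q(\Sigma_q)[x]$. By (W), exactly one half of this run is stationary. Thus $\Sigma$ is a winning strategy.

**Neither player wins in the $\mathbb P_0$-extension.** Split has no winning strategy, by Theorem C(1). Suppose $p$ forces that $\dot B\subseteq\mathbb T$ is a winning strategy for unsplit. Take $p^*,B$ from Lemma 5.5. In $P$, put
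$$x=\Delta^P[\mathbf0],\qquad Y^0=B[x]\cap x,\qquad Y^1=B[x]\setminus x.$$
The complement of $x$ includes $\Delta^P[\mathbf1]\setminus\{0\}$. So, by (B2), $\emptyset$ reduces both $x$ and its complement.

Choose a structure $M$ with $P\in HC^M$, and choose a good iteration $j$ as follows.

* If $Y^0,Y^1$ are both $J^P$-positive, use Lemma 5.3(b).
* If $Y^0\in J^P$, use Lemma 5.3(a) with $Y=x$.
* Otherwise $Y^1\in J^P$, and we use Lemma 5.3(a) with the complement of $x$.

In the first case, each of $j(Y^0),j(Y^1)$ includes some $S_r^M$ modulo $J^M$, by (G2). In the other two cases, both belong to $J^M$.

Take $G$ containing $(p^*)^j<p$. Then $j^*(Y^0)$ and $j^*(Y^1)$ are either both stationary or both nonstationary. By (3), they are the halves of the run of $\dot B^G$ against $j^*(x)$. Unsplit loses this run, a contradiction. ∎
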